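\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\eL}{\bar{L}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bTl}{\bar{\T}_{\lambda}}
\newcommand{\bTu}{\bar{\T}}
\newcommand{\de}{\delta}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title[Fell's absorption principle for submonoids]{A short proof of Fell's absorption principle for submonoids of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsoulis extended Fell's absorption principle to an arbitrary submonoid of a group by replacing the left regular representation with the direct sum $\eL$ of its tensor powers, and he determined which isometric representations $\eL$ absorbs. We give a one-page proof of this theorem. It uses an explicit isometry, the linear independence of a family of indicator functions, and the fact that a positive operator with zero diagonal is zero. No coactions, Fell bundles or universal $\ca$-algebras are needed. We also obtain short proofs of his other two versions of the principle and of his description of Li's semigroup $\ca$-algebra.
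\end{abstract}

\maketitle

\section{Introduction}

Let $l$ be the left regular representation of a discrete group $G$ and let $U$ be a unitary representation of $G$. The unitary $\de_g\otimes h\mapsto \de_g\otimes U_gh$ carries $l\otimes I$ onto $l\otimes U$. This is \textit{Fell's absorption principle}, and it implies that $l$ and $l\otimes U$ generate canonically isomorphic $\ca$-algebras.

For a submonoid $P\subseteq G$, with left regular representation $L$ on $\ell^2(P)$, the corresponding question is whether $L_p\mapsto L_p\otimes V_p$ extends to a $*$-isomorphism for a given isometric representation $V$. It does when $P$ is right LCM and $V$ is Nica-covariant, but for general $P$ it can fail even for $V=L$; see \cite[Section 1]{Kat}. Katsoulis \cite{Kat} repaired this by introducing the \textit{enhanced left regular representation}
\[
\eL_p:=\bigoplus_{n=1}^{\infty}L_p^{\otimes n},\qquad p\in P.
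\]
He proved that $\eL$ absorbs the representations of a certain full cross-sectional algebra $\bTu(P)$ \cite[Theorem 3.8]{Kat}. He then characterized, by explicit relations, all the isometric representations that $\eL$ absorbs \cite[Theorem 4.6]{Kat}.

The proof in \cite{Kat}, which is the only one we know of, proceeds in stages. After constructing a coaction on $\ca(\eL)$, it shows that $\eL$ absorbs itself, then the universal representation in $\bTu(P)$, and then every representation of $\bTu(P)$. Each of these three steps passes through reduced cross-sectional algebras of Fell bundles. The characterization is deduced after $\bTu(P)$ has been identified with Li's algebra $\ca_s(P)$ \cite{Li12}. Along the way there are three separate norm computations with Boolean combinations of projections.

Here we prove the characterization directly (Theorem~\ref{T:main}), by constructing the isomorphism in the opposite direction. For \textit{every} isometric representation $V$, Fell's formula exhibits $\eL$ as a direct summand of $\eL\otimes V$. Restriction to this summand is a $*$-epimorphism $\ca(\eL\otimes V)\to\ca(\eL)$, so only injectivity is at issue. Injectivity can be tested on the diagonal, where it comes down to linear independence.

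The ingredients have precedents, and our contribution is the observation that they suffice. The isometry of Lemma~\ref{L:summand} is a variant of Fell's unitary. A version of it is used for a non-selfadjoint norm estimate in the proof of \cite[Theorem 5.5]{Kat}; we use in addition that its range is reducing. The linear independence in Lemma~\ref{L:diagonal} is a case of Dedekind's lemma on characters, and we prove it with the choice of tuple made in \cite[Lemma 4.2]{Kat}. Testing injectivity with a faithful conditional expectation is a standard method, see e.g.\ \cite{LR96, Li12}. The closest model is Norling's comparison, under Li's independence condition, of $\ca(L)$ with the reduced $\ca$-algebra of the left inverse hull \cite{Nor14}. There are also general absorption principles for Fell bundles over groups \cite[Chapter 18]{Exe17} and over inverse semigroups \cite[Theorem 3.20]{BM}. They concern the regular representation of a bundle, with which $\eL$ would first have to be compared, and we do not use them.

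Section~\ref{S:words} fixes notation and Section~\ref{S:main} contains the whole proof of the characterization. In Section~\ref{S:Li} we deduce the version for $\bTu(P)$ and the isomorphism $\bTu(P)\simeq\ca_s(P)$. Section~\ref{S:nsa} treats the non-selfadjoint version. We close by locating the one step that requires the enhancement.

\section{Words and their monomials}\label{S:words}

Throughout, $P$ is a submonoid of a group $G$ with neutral element $e$, and Hilbert spaces are non-zero. We use the notation of \cite{Kat, LaS}.

A \textit{word} is a tuple $a=(p_1,\dots,p_{2k})$ of elements of $P$, with $k\geq1$. For a word $a$ and an isometric representation $V=\{V_p\}_{p\in P}$ of $P$, put
\[
\dot a:=p_1^{-1}p_2\cdots p_{2k-1}^{-1}p_{2k}\in G,
\qquad
\dot V_a:=V_{p_1}^*V_{p_2}\cdots V_{p_{2k-1}}^*V_{p_{2k}}.
\]
The word is \textit{neutral} if $\dot a=e$. Writing $ab$ for concatenation and $\tilde a$ for reversal, we have
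\begin{equation}\label{E:monomials}
\dot V_a\dot V_b=\dot V_{ab},\qquad \dot V_a^*=\dot V_{\tilde a},\qquad V_p=\dot V_{(e,p)}.
\end{equation}
Hence the \textit{monomials} $\dot V_a$ span a dense $*$-subalgebra of $\ca(V)$, and the neutral ones also span a $*$-algebra. The \textit{constructible right ideal} of $a$ is
\[
K(a):=\{q\in P\mid p_{2j-1}^{-1}p_{2j}\cdots p_{2k-1}^{-1}p_{2k}\,q\in P\text{ for } j=1,\dots,k\}.
\]

\begin{definition}
An isometric representation $w$ of $P$ is \textit{Li-covariant} if, for all neutral words $a$ and $b$,
\[
K(a)=\emptyset\implies\dot w_a=0,
\qquad
K(a)=K(b)\implies\dot w_a=\dot w_b.
\]
\end{definition}

Let $X$ be the set of all tuples $x=(x_1,\dots,x_n)$, $n\geq1$, with entries in $P$, and write $gx:=(gx_1,\dots,gx_n)$ for $g\in G$. Then $\bigoplus_{n\geq1}\ell^2(P)^{\otimes n}=\ell^2(X)$ and $\eL_p\de_x=\de_{px}$. The adjoint $\eL_p^*$ sends $\de_x$ to $\de_{p^{-1}x}$ if $x\in pX$, and to $0$ otherwise. Applying the factors of a monomial one at a time gives
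\begin{equation}\label{E:action}
\dot{\eL}_a\de_x=
\begin{cases}
\de_{\dot ax}&\text{if all entries of $x$ lie in $K(a)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $K\subseteq P$, let $\chi_K\in\ell^\infty(X)\subseteq B(\ell^2(X))$ be the indicator function of the set of tuples with all entries in $K$. By \eqref{E:action},
\begin{equation}\label{E:neutral}
\dot{\eL}_a=\chi_{K(a)}\quad\text{for every neutral word } a.
\end{equation}
We write $\bTl(P):=\ca(\eL)$, and we let $D\subseteq\bTl(P)$ be the closed linear span of the projections in \eqref{E:neutral}.

\section{Absorption by the enhanced left regular representation}\label{S:main}

Our first lemma requires no covariance.

\begin{lemma}\label{L:summand}
For every isometric representation $V$ of $P$ on a Hilbert space $\cH$, there is a $*$-epimorphism
\[
\theta\colon\ca(\eL\otimes V)\longrightarrow\bTl(P);\quad \eL_p\otimes V_p\longmapsto\eL_p,\qquad p\in P.
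\]
\end{lemma}

\begin{proof}
Fix a unit vector $h\in\cH$ and define an isometry
\[
W\colon\ell^2(X)\longrightarrow\ell^2(X)\otimes\cH;\quad \de_x\longmapsto\de_x\otimes V_{x_1}h,
\]
where $x_1$ is the first entry of $x$. Then
\[
(\eL_p\otimes V_p)W=W\eL_p\qquad\text{and}\qquad(\eL_p\otimes V_p)^*W=W\eL_p^*.
\]
Indeed, both sides of the first equation send $\de_x$ to $\de_{px}\otimes V_{px_1}h$. Both sides of the second send $\de_{py}$ to $\de_y\otimes V_{y_1}h$ for $y\in X$, and annihilate $\de_x$ for $x\notin pX$. So the range of $W$ reduces $\eL\otimes V$, and $\theta(T):=W^*TW$ is the required map.
\end{proof}

\begin{lemma}\label{L:diagonal}
For every Li-covariant representation $w$ of $P$, there is a $*$-homomorphism $\sigma\colon D\to\ca(w)$ with $\sigma(\dot{\eL}_a)=\dot w_a$ for all neutral words $a$.
\end{lemma}

\begin{proof}
The functions $\chi_K$, $\emptyset\neq K\subseteq P$, are linearly independent. For suppose that $\sum_{i=1}^mc_i\chi_{K_i}=0$, with distinct non-empty sets $K_i$ and non-zero scalars $c_i$. Relabel so that $K_1$ is maximal among these sets, and choose $x_1\in K_1$ and $x_i\in K_1\setminus K_i$ for $2\leq i\leq m$. Evaluation at $(x_1,\dots,x_m)$ gives $c_1=0$, a contradiction.

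By \eqref{E:neutral} and Li-covariance, $\dot{\eL}_a\mapsto\dot w_a$ therefore defines a linear map $\sigma$ on the span of the neutral monomials. It is a $*$-homomorphism by \eqref{E:monomials}. Finitely many commuting projections generate a finite-dimensional algebra, so this span is a union of finite-dimensional $\ca$-algebras. Hence $\sigma$ is contractive and extends to $D$.
\end{proof}

We can now prove \cite[Theorem 4.6]{Kat}.

\begin{theorem}[Fell's absorption principle for submonoids of groups]\label{T:main}
For a submonoid $P$ of a group $G$ and an isometric representation $V$ of $P$ on $\cH$, the following conditions are equivalent.
\begin{itemize}
\item[\textup{(i)}] There is an injective $*$-homomorphism on $\bTl(P)$ that sends $\eL_p$ to $\eL_p\otimes V_p$ for every $p\in P$.
\item[\textup{(ii)}] $\dot V_a=\dot V_b$ for all neutral words $a,b$ with $K(a)=K(b)\neq\emptyset$.
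\end{itemize}
\end{theorem}

\begin{proof}
Assume (i) and let $a,b$ be as in (ii). By \eqref{E:neutral} we have $\dot{\eL}_a=\dot{\eL}_b\neq0$. Applying the homomorphism gives $\dot{\eL}_a\otimes\dot V_a=\dot{\eL}_a\otimes\dot V_b$, and so $\dot V_a=\dot V_b$.

Assume (ii). By \eqref{E:neutral}, the representation $w:=\eL\otimes V$ is Li-covariant. Let $\theta$ and $\sigma$ be the maps of Lemmas~\ref{L:summand} and~\ref{L:diagonal}. It suffices to show that $\theta$ is injective, since $\theta^{-1}$ is then the map in (i).

Let $Q_x$ be the projection onto $\de_x\otimes\cH$, and let
\[
E_{\cH}(T):=\sum_{x\in X}Q_xTQ_x,\qquad T\in B(\ell^2(X)\otimes\cH),
\]
be the block diagonal part of $T$. Let $E$ be the corresponding map on $B(\ell^2(X))$. Both maps are linear and contractive. If $a$ is neutral, then \eqref{E:action} shows that $E$ fixes $\dot{\eL}_a$ and $E_{\cH}$ fixes $\dot w_a$. If $a$ is not neutral, then $\dot ax\neq x$ for all $x\in X$, so $E(\dot{\eL}_a)=0$ and $E_{\cH}(\dot w_a)=0$. By linearity and continuity, $E(\bTl(P))\subseteq D$ and
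\[
E_{\cH}(T)=\sigma\bigl(E(\theta(T))\bigr),\qquad T\in\ca(w).
\]
If now $\theta(T)=0$, then $\theta(T^*T)=0$ and so $E_{\cH}(T^*T)=0$. This says that $(TQ_x)^*(TQ_x)=0$ for every $x\in X$. Hence $T=0$.
\end{proof}

\section{$\bTu(P)$ and Li's semigroup $\ca$-algebra}\label{S:Li}

The two results of this section are steps toward Theorem~\ref{T:main} in \cite{Kat}. Here they are by-products, and Fell bundles enter only because they occur in the statements.

By \eqref{E:monomials}, the spaces
\[
B_g:=\cspan\{\dot{\eL}_a\mid\dot a=g\},\qquad g\in G,
\]
form a Fell bundle with $B_e=D$.\footnote{In \cite{Kat} the fibers are introduced as the spectral subspaces of a coaction. The two descriptions agree, because the $g$-th Fourier coefficient of that coaction is a contractive projection onto the $g$-th spectral subspace which fixes the monomials with $\dot a=g$ and annihilates the others.}
A \textit{representation} of this bundle in a $\ca$-algebra $A$ is a family of linear maps $\rho_g\colon B_g\to A$ such that
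\[
\rho_g(S)\rho_h(T)=\rho_{gh}(ST),\qquad\rho_g(S)^*=\rho_{g^{-1}}(S^*),\qquad S\in B_g,\ T\in B_h.
\]
The full cross-sectional algebra $\bTu(P)$ is the $\ca$-algebra generated by a universal representation $\{\iota_g\}_{g\in G}$; see \cite{Exe17}. Its unit is $\iota_e(I)$. The elements $\bt_p:=\iota_p(\eL_p)$ form an isometric representation of $P$ with
\[
\dot{\bt}_a=\iota_{\dot a}(\dot{\eL}_a)\quad\text{for every word } a.
\]
Hence $\bt$ generates $\bTu(P)$, and it is Li-covariant by \eqref{E:neutral}.

The following is \cite[Theorem 3.8]{Kat}, where the necessary assumption $\pi\neq0$ is implicit.

\begin{theorem}[Fell's absorption principle; version for $\bTu(P)$]\label{T:first}
If $\pi$ is a non-zero $*$-representation of $\bTu(P)$, then there is an injective representation of $\bTl(P)$ that sends $\eL_p$ to $\eL_p\otimes\pi(\bt_p)$ for every $p\in P$.
\end{theorem}

\begin{proof}
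After removing a zero summand we may assume that $\pi$ is unital. Then $V_p:=\pi(\bt_p)$ is a Li-covariant representation, so it satisfies condition (ii) of Theorem~\ref{T:main}.
\end{proof}

Li's algebra $\ca_s(P)$ is the $\ca$-algebra generated by a universal Li-covariant representation $v$ of $P$. (The presentation in \cite{Li12} also lists projections $e_K$ as generators, subject to $e_\emptyset=0$ and $e_{K(a)}=\dot v_a$ for neutral $a$. They can be eliminated, since $K(a)=K(\tilde aa)$ for every word $a$ and $\tilde aa$ is neutral.) We recover \cite[Theorem 4.3]{Kat}.

\begin{theorem}\label{T:Li}
There is a $*$-isomorphism $\ca_s(P)\to\bTu(P)$ that sends $v_p$ to $\bt_p$ for every $p\in P$.
\end{theorem}

\begin{proof}
Since $\bt$ is Li-covariant, there is a $*$-homomorphism with $v_p\mapsto\bt_p$. To construct its inverse, let $\sigma$ be the map of Lemma~\ref{L:diagonal} for $w=v$. If $S=\sum_ac_a\dot{\eL}_a$ is a finite sum over words with $\dot a=g$, then all the words occurring in $S^*S$ are neutral, and so
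\[
\Big\|\sum_ac_a\dot v_a\Big\|^2=\Big\|\sum_{a,b}\overline{c_a}\,c_b\,\dot v_{\tilde ab}\Big\|=\|\sigma(S^*S)\|\leq\|S\|^2.
\]
Thus $\dot{\eL}_a\mapsto\dot v_a$ extends to a linear contraction $\rho_g\colon B_g\to\ca_s(P)$. By \eqref{E:monomials} and continuity, these maps form a representation of the bundle. The induced $*$-homomorphism on $\bTu(P)$ sends $\bt_p$ to $v_p$.
\end{proof}

\section{The non-selfadjoint version}\label{S:nsa}

The tensor algebra $\T_\lambda(P)^+$ is the closed linear span of $\{L_p\}_{p\in P}$. The monoid $P$ is \textit{left reversible} if $pP\cap qP\neq\emptyset$ for all $p,q\in P$. For completeness we prove the remaining version of the principle, \cite[Theorem 5.5]{Kat}. The first implication combines estimates from the proofs of \cite[Theorems 5.1 and 5.5]{Kat}, and the second uses the classical construction of F{\o}lner sets inside a left reversible submonoid. Neither needs the enhancement.

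\begin{theorem}[Fell's absorption principle; version for $\T_\lambda(P)^+$]\label{T:nsa}
For an isometric representation $V$ of $P$ on $\cH$, consider the following conditions.
\begin{itemize}
\item[\textup{(i)}] $L_p\mapsto V_p$ extends to a completely contractive representation of $\T_\lambda(P)^+$.
\item[\textup{(ii)}] $L_p\mapsto L_p\otimes V_p$ extends to a completely isometric representation of $\T_\lambda(P)^+$.
\end{itemize}
Condition \textup{(i)} implies \textup{(ii)}. The converse holds when $P$ is left reversible and $G$ is amenable.
\end{theorem}

\begin{proof}
For a finitely supported function $f\colon P\to M_m(\bC)$ and a representation $w$ of $P$, write $f(w):=\sum_pf(p)\otimes w_p$. If (i) holds, then
\[
\|f(L)\|\leq\|f(L\otimes V)\|\leq\|f(L\otimes L)\|\leq\|f(L\otimes l)\|=\|f(L)\|.
\]
The first inequality comes from the isometry $W$ of Lemma~\ref{L:summand}, restricted to $\ell^2(P)$. The second holds because complete contractions remain so after spatial tensoring with an identity map. The third holds because $L_p=l_p|_{\ell^2(P)}$. The equality is implemented by the unitary $\de_q\otimes\de_g\mapsto\de_q\otimes\de_{qg}$ on $\ell^2(P)\otimes\ell^2(G)$. This proves (ii).

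Now let $P$ be left reversible and $G$ amenable. Then $P^{-1}P\subseteq PP^{-1}$, so $PP^{-1}$ is a subgroup of $G$ and hence amenable. Every finite subset $F=\{p_jq_j^{-1}\}_j$ of this subgroup has a right translate in $P$: left reversibility provides $r\in\bigcap_jq_jP$, and then $Fr\subseteq P$. Right translation preserves the ratios $|pF\cap F|/|F|$, so $PP^{-1}$ has a left F{\o}lner net consisting of subsets of $P$. Their normalized indicator functions are unit vectors $\xi_i\in\ell^2(P)$ with $\langle L_p\xi_i,\xi_i\rangle\to1$ for all $p\in P$. The compression of $f(L\otimes V)$ to $\bC^m\otimes\xi_i\otimes\cH$ is
\[
\sum_p\langle L_p\xi_i,\xi_i\rangle\,f(p)\otimes V_p,
\]
which converges in norm to $f(V)$. Hence $\|f(V)\|\leq\|f(L\otimes V)\|$, and (ii) implies (i).
\end{proof}

\section{Concluding remarks}

\noindent(i) Tuples of length greater than one were used only for the linear independence in Lemma~\ref{L:diagonal}. The rest of Section~\ref{S:main} applies unchanged with $P$ in place of $X$. It shows that $L_p\mapsto L_p\otimes V_p$ extends to an injective $*$-homomorphism on $\ca(L)$ if and only if
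\[
\sum_ac_a\dot L_a=0\implies\sum_ac_a\dot L_a\otimes\dot V_a=0
\]
for all finite sums over neutral words. Passing to $\eL$ removes every linear relation among the distinct non-zero neutral monomials, and this is why the criterion reduces to condition (ii) of Theorem~\ref{T:main}.

\medskip

\noindent(ii) The removal of relations can be seen in the standard example of a monoid without independence, discussed in \cite{Lib} and \cite[Section 6]{Kat}.

\begin{example}
Let $P=\bN\setminus\{1\}=\{0,2,3,\dots\}$ and consider the constructible right ideals
\[
K_0=(2+P)\cap(3+P)=5+\bN,\qquad K_1=5+P,\qquad K_2=6+P.
\]
Since $K_0=K_1\cup K_2$, their indicator functions on $P$ satisfy
\[
1_{K_0}-1_{K_1}-1_{K_2}+1_{K_1\cap K_2}=0.
\]
The function $\chi_{K_0}-\chi_{K_1}-\chi_{K_2}+\chi_{K_1\cap K_2}$, however, takes the value $1$ at the pair $(5,6)$. So this relation holds for $L$ and fails for $L\otimes L$. It prevents $L$ from absorbing itself, and it is no longer present in $\eL$.
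\end{example}

\end{document}
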